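\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\I}{{\mathbb I}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kn}{\mathcal{K}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\un}{u}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Quadrisecant formulas for all finite-type knot invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite-type invariants, quadrisecants, trisecants, Gauss diagrams}

\begin{abstract}
Budney, Conant, Scannell and Sinha expressed the type two knot invariant $c_2$ as a signed count of quadrisecants. We extend their theorem to every order and every coefficient group: an invariant has type at most $n$ if and only if it is a weighted count of configurations made of one alternating quadrisecant and at most $n-2$ trisecants through its last point. The proof rests on a quadrisecant identity which holds for all knot invariants, of finite type or not. We then show that the trisecants cannot be omitted, because the invariants obtained by counting tuples of quadrisecants alone are exactly the polynomials in $c_2$. As applications we obtain formulas for the Conway polynomial and the type three invariant, and we bound the number of alternating quadrisecants of a generic knot from below by its unknotting number.
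\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Finite-type invariants are defined by their behavior under crossing changes, and the definition says little about what they measure on a given curve in space. Over the reals they can be written as integrals (see \cite{CDM}). Over any abelian group they can be computed from a projection, by Goussarov's theorem on Gauss diagram formulas \cite{GPV}. A description of a third kind was found by Budney, Conant, Scannell and Sinha \cite{BCSS}. They proved that the coefficient $c_2$ of the Conway polynomial is the linking number of two curves of collinear triples on a long knot, and hence a signed count of certain \emph{quadrisecants}, or collinear quadruples. This count needs no center or direction of projection. In this paper we give such a count for every finite-type invariant.

The homotopy-theoretic side of \cite{BCSS}, which concerns the embedding calculus tower, was carried to higher orders in \cite{BCKS,Kos,BH}, and we do not pursue it here. The enumerative side has, as far as we know, stayed at order two. Flowers \cite{Fl} recovered $c_2$ from circles meeting a closed knot in five or six points, and J.~Viro \cite{Vi} counted lines meeting four curves in terms of linking numbers. Signed secants also appear in Nikonov's recent work on the multicrossing complex \cite{Ni}. The existence of quadrisecants on non-trivial knots goes back to \cite{Pa,MM,Ku}, and that of alternating quadrisecants is due to Denne \cite{De}, whose survey \cite{De2} covers the subject.

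Our starting point is that a quadrisecant carries a singular knot as well as a sign. Let $f\colon\I\to\R^3$ be a generic long knot, where $\I=[0,1]$, and let $q$ be a quadrisecant with parameters $t_1<t_2<t_3<t_4$. We call $q$ \emph{forward} if, on its line, $f(t_4)$ separates $f(t_2)$ from both $f(t_1)$ and $f(t_3)$. The points then appear in one of the two orders
$$2\ \ 4\ \ 1\ \ 3 \qquad\text{or}\qquad 2\ \ 4\ \ 3\ \ 1 .$$
Both are alternating, and the first is the one counted in \cite{BCSS}. Follow the knot up to $f(t_4)$ and then leave along the line, away from $f(t_2)$. This path runs through $f(t_1)$ and $f(t_3)$ a second time, so it is a knot $K_q$ with two double points. Let $[K_q]$ be the alternating sum of its four resolutions, and let $\epsilon_q=\pm1$ be the sign of $q$, defined in Section~\ref{S:signs}.

\begin{theorem}\label{T:main}
Let $U$ denote the unknot.
\begin{enumerate}
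\item For every generic long knot of type $K$, the identity
$$K-U=\sum_{q\ \mathrm{forward}}\epsilon_q\,[K_q]$$
holds in the free abelian group on knot types.
\item A knot invariant $v$ with values in an abelian group has type at most $n$ if and only if $v(K)-v(U)$ is a weighted count of fans of order at most $n$. A fan of order $k+2$ consists of a forward quadrisecant and $k$ trisecants issuing from its last point.
\item A knot invariant is a weighted count of sets of at most $k$ quadrisecants if and only if it is a polynomial of degree at most $k$ in $c_2$.
\end{enumerate}
\end{theorem}

The weights in (2) and (3) depend only on the orders of the points along the knot and along the lines, and on local signs. The precise statements are Theorems~\ref{T:identity}, \ref{T:fans} and \ref{T:alone}. Applying $c_2$ to (1) gives the formula of \cite{BCSS}, sign included, and this is the case $n=2$ of (2). Since (2) is an equivalence, the number $n-2$ of trisecants cannot be lowered for any invariant of type exactly $n$. One might hope for more, namely to compute the higher invariants from several quadrisecants and no trisecants. Part (3) says that this succeeds only in the obvious cases.

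Section~\ref{S:generic} sets up general position and signs. In Section~\ref{S:identity} we prove (1) by following a singular knot along one of the two collinearity curves of \cite{BCSS}. The argument compares trisecants which share their first two points along the line, as does Denne's existence proof \cite{De}. In Section~\ref{S:fans} we look at $K_q$ from the point $f(t_4)$ and deduce (2) with the help of Goussarov's theorem. Section~\ref{S:examples} works out the Conway polynomial and the type three invariant. Section~\ref{S:alone} proves (3), treats closed knots, and shows that a generic knot has at least as many alternating quadrisecants as its unknotting number. That bound was announced as work in progress in \cite{De2}; we know of no published proof.

\section{Generic knots and their secants}\label{S:generic}

Knots are oriented, and $\Kn$ is the set of knot types. A double point of a singular knot always has non-parallel branches. Its positive resolution is the one for which $\det(a',b',a-b)>0$, where $a,b$ are the two separated points and $a',b'$ are the tangent vectors there. For a singular knot $J$ we write $[J]\in\Z[\Kn]$ for the sum of all its resolutions, each multiplied by the product of the chosen signs. Invariants are extended linearly to $\Z[\Kn]$. An invariant has \emph{type at most $n$} if it vanishes on $[J]$ whenever $J$ has $n+1$ double points.

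\subsection{Spaces of secants}

It is convenient to let the ends of a long knot move.

\begin{definition}\label{D:long}
A \emph{long knot} is a smooth embedding $f\colon\I\to\R^3$ for which there are linear functions $\lambda_0,\lambda_1$ such that $\lambda_i\circ f$ attains its maximum only at $i$ and has non-zero derivative there.
\end{definition}

This is an open condition, and it is satisfied by the knots in a cube used in \cite{BCSS}. Let $B$ be the convex body cut from a large ball by the half-spaces $\lambda_i\le\lambda_i(f(i))$. Then $f$ is a properly embedded arc in $B$. The knot type of such an arc is obtained by joining its ends in $\partial B$. For $f$ it does not depend on the $\lambda_i$, which range over convex sets.

Let $e(s,t)$ be the unit vector in the direction of $(f(t)-f(s))/(t-s)$, or of $f'(t)$ if $s=t$. It is smooth on $\I^2$. More generally, on the closed simplex $\Delta^k=\{0\le t_1\le\dots\le t_k\le1\}$ let $D_j$ be the divided difference of $f$ at $t_1,\dots,t_j$. These are smooth functions, and $D_2$ never vanishes.

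\begin{definition}
Let $S_k(f)\subset\Delta^k$ be the zero set of the section $(D_3,\dots,D_k)$ of the vector bundle with fiber $(\R^3/\R D_2)^{k-2}$.
\end{definition}

By Newton's interpolation formula, $(t_1,\dots,t_k)\in S_k(f)$ exactly when some line meets $f$ at these parameters, counted with multiplicity. A \emph{quadrisecant} is a point of $S_4(f)$ with distinct coordinates. We call it \emph{transverse} if it is a transverse zero of the section.

\begin{definition}
A long knot is \emph{generic} if it satisfies the following conditions.
\begin{itemize}
\item[(G1)] For $k=3,4,5$, the section defining $S_k(f)$ is transverse to zero on every open face of $\Delta^k$, the interior included.
\item[(G2)] For each parameter $t$ of each quadrisecant $q$, the projection $\I\to\R P^2$, $s\mapsto\pm e(s,t)$, is an immersion whose branches cross pairwise transversally. The images of $0$, $1$ and $t$ are simple points, and the only point of multiplicity more than two is the one given by $q$.
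\end{itemize}
\end{definition}

By (G1), $S_5(f)$ is empty and $S_4(f)$ is a finite subset of the interior of $\Delta^4$. In particular, a line through three distinct points of the knot is nowhere tangent to it. Also $S_3(f)$ is a compact $1$-manifold which meets $\partial\Delta^3$ transversally, and only in the open two-dimensional faces. In particular, $f$ has nowhere vanishing curvature.

\begin{lemma}\label{L:generic}
The generic long knots are open and dense in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Condition (G1) is open by compactness. Under (G1) the quadrisecants vary continuously with $f$, so (G2) is open too.

If we add to $f$ a polynomial map of degree at most four, then at every point of $\Delta^k$ the vector $(D_1,\dots,D_k)$ depends submersively on the polynomial. Parametric transversality shows that (G1) is dense. Given (G1), a failure of (G2) consists of a quadrisecant through $f(t)$ together with one of the following.
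\begin{itemize}
\item A tangency between two of its own branches in the projection. This is one more equation, with no new parameter.
\item A line through $f(t)$ and a new point $f(s)$ which is tangent at one of them or contains a third point that is an end of the knot. This is two more equations, with at most one new parameter.
\item A tangency between two other branches. This is three more equations, with two new parameters.
\item A second quadrisecant through $f(t)$. This is four more equations, with three new parameters.
\end{itemize}
In each case the equations are independent conditions on the $1$-jets of $f$ at distinct points, and they outnumber the parameters. The multijet transversality theorem \cite[Chapter II]{GG} shows that they have no solution for a dense set of $f$.
\end{proof}

The \emph{order type} of a quadrisecant is the list of the indices $1,2,3,4$ in the order in which the points $f(t_i)$ lie on the line, taken up to reversal. There are twelve order types. A quadrisecant is \emph{alternating} if the first two entries are $\{1,3\}$ or $\{2,4\}$. We write $Q(f)$ for the set of forward quadrisecants, those of order type $2413$ or $2431$. Order type $2413$ is the one labeled by the cycle $(1342)$ in \cite{BCSS}.

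\subsection{Signs}\label{S:signs}

Let $\ell$ be an oriented line with unit direction $e$. Choose positively oriented orthonormal coordinates in which $\ell$ is the $z$-axis. The nearby lines are $z\mapsto(p+zw,z)$ with $p,w\in\R^2$. We orient the space of oriented lines by
$$\Omega=dp_1\wedge dp_2\wedge dw_1\wedge dw_2 .$$
This is well defined because the allowed coordinate systems form a connected set.

Suppose that $\ell$ meets the knot at $f(t)$, at height $z_t$, and that the horizontal part $\tau_t\in\R^2$ of $f'(t)$ is non-zero. The nearby lines which meet a short arc around $f(t)$ form a hypersurface $h_t=0$, where we may take
\begin{equation}\label{E:dh}
dh_t=\det(\tau_t,\ dp+z_t\,dw)\quad\text{at }\ell .
\end{equation}
(If $t$ is an end, extend $f$ slightly.) Moving $\ell$ to the side $h_t>0$ resolves its intersection with the knot positively. If $\ell$ meets the knot in $k$ such points, the corresponding zero of our section over $\Delta^k$ is transverse exactly when the $k$ covectors $dh_t$ are independent, since both conditions say that the linearized incidence equations have a solution space of dimension $4-k$.

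For a quadrisecant we abbreviate the subscript $t_i$ to $i$, and we put $[ij]=\det(\tau_i,\tau_j)=\det(e,f'(t_i),f'(t_j))$.

\begin{definition}
The \emph{sign} $\epsilon_q$ of a transverse quadrisecant is the sign of
\begin{equation}\label{E:theta}
\Theta=(z_4-z_1)(z_2-z_3)\,[13][24]+(z_1-z_3)(z_2-z_4)\,[14][23].
\end{equation}
\end{definition}

Reversing $e$ does not change $\Theta$. For order type $2413$ we may assume $z_3<z_1<z_4<z_2$. The four differences in \eqref{E:theta} are then distances, and $\epsilon_q$ is the sign of \cite[Definition 6.1]{BCSS}.

\begin{lemma}\label{L:sign}
We have $dh_2\wedge dh_3\wedge dh_4\wedge dh_1=\Theta\,\Omega$.
\end{lemma}

\begin{proof}
By \eqref{E:dh}, the coefficient of $\Omega$ in $dh_1\wedge dh_2\wedge dh_3\wedge dh_4$ is the determinant with rows $(\tau_i,z_i\tau_i)$. Expansion along the first two columns gives
$$(z_1z_2+z_3z_4)[12][34]-(z_1z_3+z_2z_4)[13][24]+(z_1z_4+z_2z_3)[14][23].$$
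Substituting $[12][34]=[13][24]-[14][23]$ turns this into $-\Theta$.
\end{proof}

\section{Singular knots along a collinearity manifold}\label{S:identity}

\subsection{Definition of $K_q$}

Fix a generic long knot $f$ of type $K$, with its convex body $B$.

\begin{definition}
For $0\le s<t<1$, let $J(s,t)$ be the arc which follows $f$ from $f(0)$ to $f(t)$ and then continues straight, in the direction $e(s,t)$, until it reaches $\partial B$. For $q\in Q(f)$ put $K_q=J(t_2,t_4)$.
\end{definition}

In all our uses the straight segment will not be tangent to $f$ at $f(t)$, so the corner can be rounded continuously in $(s,t)$. The segment will also miss $f(0)$, so the two ends of $J(s,t)$ are distinct. By (G1), $K_q$ is a singular knot with exactly two double points, $f(t_1)$ and $f(t_3)$.

We shall move along the curve
$$M=\{(s,u,t)\in\Delta^3: e(s,t)=-e(u,t)\}$$
of triples for which $f(t)$ lies between $f(s)$ and $f(u)$. It is denoted $\mathbf{Co}_3[f]$ in \cite{BCSS}. On $S_3(f)$ we have $e(s,t)=\pm e(u,t)$, so $M$ is a union of components of $S_3(f)$. It clearly misses the face $s=u$. It misses the face $t=1$, because $\lambda_1$ is positive on every $e(s,1)$. Thus $M$ is a compact $1$-manifold with boundary in the open faces $s=0$ and $u=t$.

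Let $m=(s,u,t)\in M$ with $u<t$, and orient its line by $e(s,t)$. Near $m$ we can identify $M$ with the curve $h_s=h_u=h_t=0$ in the space of lines, or with half of it if $s=0$. We orient $M$ by calling a tangent vector $\xi$ positive when
\begin{equation}\label{E:orient}
\sign\theta(\xi)=\sign(dh_s\wedge dh_u\wedge dh_t\wedge\theta)
\end{equation}
for all covectors $\theta$.

The arc $J(s,t)$ has a double point at $f(u)$. Call $m$ \emph{exceptional} if it has another one, that is, if the segment passes through $f(r)$ for some $r<t$ with $r\ne u$. Then $s,u,t,r$ are the parameters of a quadrisecant. So there are finitely many exceptional points, they are interior to $M$, and $r$ is unique. At the other points with $u<t$ we set
$$G(m)=[J(s,t)]\in\Z[\Kn].$$
There $J(s,t)$ varies by an isotopy of knots with one double point, so $G$ is locally constant.

\subsection{The quadrisecant identity}

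We compute the jumps of $G$ and its values at the two kinds of boundary point.

\begin{lemma}\label{L:jumps}
The sum of the jumps of $G$ along $M$ is $\sum_{q\in Q(f)}\epsilon_q[K_q]$.
\end{lemma}

\begin{proof}
Near an exceptional point the second double point is resolved according to the sign of $h_r$. By \eqref{E:orient} the jump of $G$ is therefore
\begin{equation}\label{E:jump}
\sign(dh_s\wedge dh_u\wedge dh_t\wedge dh_r)\,[J(s,t)].
\end{equation}
We group these terms by quadrisecant. A quadrisecant can contribute only if $f(t_4)$ is one of the two inner points on its line. In that case $t=t_4$, the point $f(s)$ is alone on its side of $f(t_4)$, and $f(u),f(r)$ are the two points on the other side. The only remaining constraint is $s<u$.

If $s=t_3$ there is no possible $u$. If $s=t_1$, then $(u,r)$ is $(t_2,t_3)$ or $(t_3,t_2)$. These two terms \eqref{E:jump} have the same singular knot and opposite signs, so they cancel. The case $s=t_2$ is that of a forward quadrisecant. Here $(u,r)=(t_3,t_1)$, and by Lemma~\ref{L:sign} the term is $\epsilon_q[K_q]$.
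\end{proof}

\begin{lemma}\label{L:tangent}
The function $G$ vanishes near every boundary point of $M$ on the face $u=t$.
\end{lemma}

\begin{proof}
Let the boundary point be $(s_0,t_0,t_0)$. Take a small cube centered at $f(t_0)$ with edges parallel to the Frenet frame. Inside it $f$ is a single arc, whose projection to the osculating plane is a strictly convex graph. For $(s,u,t)\in M$ close to the boundary point, the projected line meets this graph only at the parameters $u$ and $t$. The part of $J(s,t)$ in the cube is thus one arc whose projection has a single double point. Both resolutions become the same crossingless arc after a first Reidemeister move.
\end{proof}

\begin{lemma}\label{L:end}
The sum of the values of $G$ at the boundary points of $M$ on the face $s=0$, with sign $+$ at terminal points and $-$ at initial points, is $K-U$.
\end{lemma}

\begin{proof}
Consider the family $J(0,t)$ for $0<t<1$. For small $t$ it is almost straight, and so unknotted. For $t$ near $1$ it differs from $f$ only in a short final arc, along which $\lambda_1$ increases, so it has type $K$. The segment is never tangent at the corner, because $(0,t,t)\notin S_3(f)$. The arc fails to be embedded exactly when $m=(0,u,t)\in M$ for some $u$, and $u$ is then unique by (G1).

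At such a point let $\beta$ be the derivative with respect to $t$ of the value of $h_u$ on the line through $f(0)$ and $f(t)$. If $\beta\neq 0$, the knot type of $J(0,t)$ changes by $\sign(\beta)G(m)$ as $t$ increases. It remains to show that $\beta>0$ at terminal points and $\beta<0$ at initial points.

The parameters $s,t$ are coordinates on the surface of secant lines $h_s=h_t=0$. On its tangent plane $dp+z_s\,dw=\tau_s\,ds$. We may therefore extend $ds$ to the covector $\langle\tau_s,dp+z_s\,dw\rangle/|\tau_s|^2$, and similarly for $dt$. By \eqref{E:dh},
$$ds\wedge dh_s\wedge dt\wedge dh_t=(z_t-z_s)^2\,\Omega .$$
Since $dh_u\equiv\beta\,dt$ modulo $ds$, $dh_s$ and $dh_t$, we get
$$dh_s\wedge dh_u\wedge dh_t\wedge ds=-\beta\,(z_t-z_s)^2\,\Omega .$$
For a positive tangent vector $\xi$ of $M$ it follows that $\sign ds(\xi)=-\sign\beta$. Finally, $M$ is transverse to the face $s=0$, so $ds(\xi)$ is negative at terminal points and positive at initial points.
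\end{proof}

\begin{theorem}\label{T:identity}
For a generic long knot $f$ of type $K$,
$$K-U=\sum_{q\in Q(f)}\epsilon_q\,[K_q]\qquad\text{in }\Z[\Kn].$$
\end{theorem}

\begin{proof}
On a compact oriented $1$-manifold, the sum of the jumps of a piecewise constant function equals the signed sum of its boundary values. Apply this to $G$ and use Lemmas~\ref{L:jumps}, \ref{L:tangent} and \ref{L:end}.
\end{proof}

\section{Fans of secants and finite-type invariants}\label{S:fans}

\subsection{Definition of a fan}

\begin{definition}
Let $f$ be generic and $q\in Q(f)$. The \emph{apex} of $q$ is $f(t_4)$. A \emph{spoke} of $q$ is a pair $a<b<t_4$ such that $f(a)$ and $f(b)$ lie on the same ray from the apex. Its sign is the sign of $\det(f'(a),f'(b),f(a)-f(b))$. The spoke $(t_1,t_3)$ is called \emph{principal}.

A \emph{fan of order $k+2$} is a pair $(q,S)$, where $S$ is a set of $k$ non-principal spokes of $q$. Its \emph{diagram} $D(q,S)$ is the interval $\I$ with one signed arrow for each spoke in $S$, and one marked signed arrow for the principal spoke. Each arrow points from the parameter farther from the apex in space to the nearer one. Diagrams are taken up to increasing homeomorphisms of $\I$.
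\end{definition}

By (G2) there are finitely many spokes, their signs are non-zero, and a fan of order $n$ has $2n$ distinct points, none of them an end of the knot. There are finitely many diagrams of each order.

\begin{theorem}\label{T:fans}
Let $v$ be a knot invariant with values in an abelian group $A$, and let $n\ge2$. Then $v$ has type at most $n$ if and only if there is an $A$-valued function $\alpha$ on diagrams of fans such that
\begin{equation}\label{E:fans}
v(K)=v(U)+\sum_{q\in Q(f)}\ \sum_{|S|\le n-2}\epsilon_q\,\alpha\bigl(D(q,S)\bigr)
\end{equation}
for every generic long knot $f$, where $K$ is the type of $f$.
\end{theorem}

We prove the two implications in the next two subsections.

\subsection{Finite-type invariants count fans}

Recall that the Gauss diagram of a based knot diagram is an interval with one signed arrow for each crossing, pointing from the overpass to the underpass. We use the following theorem of Goussarov.

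\begin{theorem}[{\cite{GPV}; see also \cite[Theorem 1.2]{Ro}}]\label{T:GPV}
Let $v$ be an invariant of type at most $n$ with values in an abelian group $A$. There is an $A$-valued function $\omega$ on abstract Gauss diagrams on an interval, vanishing on those with more than $n$ arrows, such that $v(K)=\sum_{\Gamma'\subset\Gamma}\omega(\Gamma')$ whenever $\Gamma$ is the Gauss diagram of a based diagram of $K$.
\end{theorem}

To apply it we need a diagram of $K_q$ all of whose crossings are accounted for by spokes. We close up an open diagram by an underpass and an overpass, as one does for knotoids \cite{Tu}, and we route both along the diagram itself.

\begin{lemma}\label{L:diagram}
The singular knot $K_q$ has a based diagram $E_q$ whose crossings and double points are divided into clusters, one for each spoke, with the following properties. Both double points are in the principal cluster. For every fan $(q,S)$, the part of the Gauss diagram of $E_q$ formed by the principal cluster and the clusters of $S$, together with its division into clusters, is determined by $D(q,S)$.
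\end{lemma}

\begin{proof}
Use polar coordinates about the apex to identify its complement with $S^2\times(0,\infty)$, and regard the radius as height. The arc $f([0,t_4])$ projects to $\gamma(t)=-e(t,t_4)$. By (G2), $\gamma$ is an immersed arc with simple endpoints. Its multiple points are transverse crossings, which correspond to the spokes and have the same signs and arrows. Close $K_q$ through $\infty$ by prolonging its last segment and attaching a vertical ray above $f(0)$. After passing the apex, this knot rises vertically through both strands of the principal crossing.

Let $N\subset S^2$ be a small disc around the principal crossing. After a small isotopy and a choice of coordinates on $N$, the two strands over $N$ are straight and horizontal. Choose heights $\rho_0<\rho_1$ such that $f([0,t_4])$ lies below $\rho_1$, and such that its part below $\rho_0$ is a final monotone arc involved in no crossing.

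Define a path $\delta$ in $S^2$ from $\gamma(t_4)$ to $\gamma(0)$ in three stages.
\begin{itemize}
\item It follows $\gamma([t_3,t_4])$ backwards along a close parallel, on the side which makes it enter $N$ in the quadrant between the two outgoing half-strands.
\item Inside $N$ it passes to the opposite quadrant, going around the crossing so as to meet the lower strand once and then the upper strand once.
\item It follows $\gamma([0,t_1])$ backwards along a close parallel.
\end{itemize}
Lift $\delta$ with strictly increasing height, starting from the apex. Keep it below $\rho_0$ in the first stage and above $\rho_1$ in the third, and let it pass through the two strands in the second. Join its end vertically down to $f(0)$.

Together with $f([0,t_4])$ this gives a singular knot isotopic to $K_q$. Indeed, between the heights $\rho_0$ and $\rho_1$ both the old rising arc and the new one are graphs of maps $[\rho_0,\rho_1]\to N$ which meet the two horizontal strands, and such maps form a convex set. Below $\rho_0$, and likewise above $\rho_1$, each knot consists of one arc with a single extremum of height, and such an arc is unknotted in its ball. Cut off the corner at the apex, and let $E_q$ be the projection, based at $\gamma(0)$.

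The principal cluster consists of the principal crossing and the two double points. Every other crossing of $\gamma$ gives a cluster of one, two or four crossings, according to how many of its strands have acquired a parallel. The sides on which the parallels run are determined by the principal arrow and its sign. The arrow and sign of any other spoke determine the oriented planar picture of its crossing, and so the order of the crossings of its cluster along each strand. Finally, the first parallel passes under $\gamma$, the second passes over $\gamma$, and a later part of $\delta$ passes over an earlier one. These rules determine the Gauss diagram as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fans}, ``only if'']
Apply Theorem~\ref{T:GPV} to the four resolutions of $E_q$ and take the alternating sum. A subdiagram which omits one of the two resolved crossings occurs equally often with each sign, and cancels. Hence
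$$v([K_q])=\sum_Y\widetilde\omega(Y),$$
where $Y$ runs over the sets of at most $n-2$ ordinary crossings of $E_q$. Here $\widetilde\omega(Y)$ is the alternating sum of $\omega$ over the four Gauss diagrams formed by $Y$ and the two resolved crossings.

Group the sets $Y$ according to the set $S$ of non-principal spokes whose clusters they meet. Then $|S|\le n-2$, and by Lemma~\ref{L:diagram} the sum over the group depends only on $D(q,S)$. Call this sum $\alpha(D(q,S))$. Formula \eqref{E:fans} now follows from Theorem~\ref{T:identity}.
\end{proof}

\subsection{Counts of fans are of finite type}

The converse extends the argument for type two in \cite[Theorem 6.3]{BCSS}.

\begin{proof}[Proof of Theorem~\ref{T:fans}, ``if'']
Let $g$ be a singular long knot with double points $x_0,\dots,x_n$. After a small isotopy, no line through two of them meets $g$ anywhere else. Choose disjoint open balls $V_i\ni x_i$. By compactness there are smaller balls $V_i'\ni x_i$, and a neighborhood $O$ of $g(\I)$ containing them, such that a line meeting $V_i'$ and $V_j'$, with $i\ne j$, meets $O$ only in $V_i\cup V_j$.

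Let $I_i$ be the union of two short parameter intervals around $g^{-1}(x_i)$. Choose resolutions $f_\sigma$, for $\sigma\in\{\pm\}^{n+1}$, which agree outside $\bigcup I_i$, map into $O$, and map $I_i$ into $V_i'$ in a way depending only on $\sigma_i$. By Lemma~\ref{L:generic}, adding one small perturbation to all of them makes them all generic.

A fan of order $k+2\le n$ on $f_\sigma$ lies on $k+1$ lines through its apex. The apex lies in at most one $V_i$; set that index aside. Each of the lines meets at most one of the remaining balls $V_j'$. So the parameters of the fan meet at most $k+2\le n$ of the sets $I_j$, and there is a least $j$ such that they miss $I_j$. Changing $\sigma_j$ gives a fan with the same parameters, sign and diagram. This pairs off the terms in the alternating sum of \eqref{E:fans} over $\sigma$, so $v([g])=0$.
\end{proof}

\section{Examples}\label{S:examples}

If $q$ has order type $2413$, then $K_q$ visits its double points in the order $f(t_1)$, $f(t_3)$, $f(t_1)$, $f(t_3)$, so the two chords of its chord diagram cross. For order type $2431$ they do not. Let $L_q$ be the oriented smoothing of $K_q$ at both double points. It is a knot in the first case and a link of three components in the second.

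\begin{corollary}\label{C:conway}
The Conway polynomial of a generic long knot $f$ of type $K$ is
$$\nabla_K(z)=1+z^2\sum_{q\in Q(f)}\epsilon_q\,\nabla_{L_q}(z).$$
In particular $c_2(K)$ is the sum of the signs of the quadrisecants of order type $2413$.
\end{corollary}

\begin{proof}
Two applications of the skein relation give $\nabla([K_q])=z^2\nabla_{L_q}$, and we apply Theorem~\ref{T:identity}. The constant term of $\nabla_{L_q}$ is $1$ for a knot and $0$ for a link of several components.
\end{proof}

The last assertion is the formula of \cite[Proposition 6.2 and Corollary 6.4]{BCSS}.

Next let $v_3$ be the type three invariant which changes sign under mirror image and equals $1$ on the right-handed trefoil. Its value on a knot with three double points is $2$ if all three pairs of chords cross, $1$ if exactly two pairs cross, and $0$ otherwise (see \cite{CDM}).

For $q\in Q(f)$ put $T_0=[0,t_1]$, $T_1=[t_1,t_3]$ and $T_2=[t_3,t_4]$. Let $\eta$ be the sign of the principal spoke. For $i<j$, let $n_{ij}$ be the sum of the signs of the non-principal spokes $(a,b)\in T_i\times T_j$ for which $f(a)$ lies between the apex and $f(b)$.

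\begin{theorem}
For a generic long knot of type $K$,
$$v_3(K)=\sum_{q\text{ of type }2413}\epsilon_q\,(\eta+n_{01}+n_{12}+2n_{02})\ +\sum_{q\text{ of type }2431}\epsilon_q\,n_{02}.$$
\end{theorem}

\begin{proof}
For an ordinary crossing $y$ of $E_q$, let $W(y)$ be the value of $v_3$ on the chord diagram formed by $y$ and the two double points. Switching all ordinary crossings gives the mirror image of $K_q$. As there are two double points, this negates $v_3([K_q])$. Switching them one at a time, we find
$$2v_3([K_q])=\sum_y\sign(y)\,W(y).$$

The double points cut $E_q$ into four arcs. One lies in $N$ and has no crossings. The others, $C_0$, $C_1$ and $C_2$, consist outside $N$ of $\gamma(T_0)$, $\gamma(T_1)$ and $\gamma(T_2)$, the first and last with their parallels. A crossing of an arc with itself has $W=0$. For crossings between $C_0$ and $C_1$, between $C_1$ and $C_2$, and between $C_0$ and $C_2$, the values of $W$ are $1,1,2$ for order type $2413$ and $0,0,1$ for order type $2431$.

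Consider the cluster of a non-principal spoke $(a,b)\in T_i\times T_j$ with $i<j$. If $f(a)$ is the upper point, then $C_i$ is over $C_j$ throughout the cluster. The signs add up to zero, since a strand and its parallel have opposite directions. If $f(a)$ is the lower point, only the original crossing differs from this picture, and the signs add up to twice the sign of the spoke.

The principal crossing comes just before the double point on its lower strand and just after the double point on its upper strand. It is therefore a crossing between $C_0$ and $C_2$ for order type $2413$, and of $C_1$ with itself for order type $2431$. Thus $v_3([K_q])$ equals $\eta+n_{01}+n_{12}+2n_{02}$ or $n_{02}$ respectively, and Theorem~\ref{T:identity} finishes the proof.
\end{proof}

\section{Quadrisecants alone, closed knots, and the unknotting number}\label{S:alone}

\subsection{Invariants which count only quadrisecants}

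We now allow quadrisecants of all twelve order types. The \emph{label} of a quadrisecant consists of its order type, its sign $\epsilon_q$, and the signs of the six determinants $\det(f'(t_i),f'(t_j),f(t_i)-f(t_j))$. On a generic knot these are non-zero by (G2). They change under reflection, so symmetry alone does not rule out a formula for $v_3$ in terms of labels. Only labels which occur on some knot will be used.

\begin{definition}
Let $T\subset(0,1)$ be finite. A \emph{$T$-diagram} is a finite set $X$ of pairwise disjoint labeled quadruples of points of $(0,1)\setminus T$, up to increasing homeomorphisms fixing $T$. Let $c(X)$ be the sum of the signs of its quadruples of order type $2413$. A function $F$ from $T$-diagrams to an abelian group $A$ has \emph{degree at most $k$} if
$$F(X)=\sum_{Z\subset X,\ |Z|\le k}\alpha(Z)$$
for some function $\alpha$ on $T$-diagrams.
\end{definition}

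The quadrisecants of a generic long knot form a $\emptyset$-diagram $X(f)$, and $c(X(f))=c_2(f)$ by Corollary~\ref{C:conway}.

\begin{theorem}\label{T:alone}
Let $v$ be a knot invariant with values in $A$. There is a function $F$ of degree at most $k$ with $v(f)=F(X(f))$ for all generic long knots $f$ if and only if $v=\sum_{j=0}^k\binom{c_2}{j}a_j$ for some $a_0,\dots,a_k\in A$.
\end{theorem}

We shall show that $F$ is unchanged by certain moves on all diagrams, whether or not they come from knots. The change of $F$ under a move is a function of lower degree of the quadruples not involved, which suggests an induction. The set $T$ records the positions of the moves already considered.

A label is a function of the heights $z_i$ and the horizontal vectors $\tau_i\ne0$ of Section~\ref{S:signs}. Call two labels \emph{adjacent} if some configuration $(z_i,\tau_i)$, with distinct heights and $\Theta\neq0$, is a limit of configurations with each of them. The moves are the following.
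\begin{itemize}
\item[(M1)] Move a point of a quadruple past a neighboring point which belongs to $T$ or to another quadruple.
\item[(M2)] Replace a label by an adjacent one.
\item[(M3)] Insert two quadruples with the same order type and opposite signs.
\item[(M4)] Insert one quadruple whose order type is not $2413$.
\end{itemize}
For each order type we need just one version of (M3) and of (M4). We take the labels and relative positions produced by the models in Lemma~\ref{L:realize} below.

\begin{lemma}\label{L:moves}
Two $T$-diagrams with the same value of $c$ are related by these moves and their inverses.
\end{lemma}

\begin{proof}
By (M1), only the multiset of labels matters. Next fix an order type. By \eqref{E:theta},
$$\Theta=\det\bigl(\tau_1,\ \kappa[24]\tau_3+\kappa'[23]\tau_4\bigr),$$
where $\kappa$, $\kappa'$ and $\kappa+\kappa'=(z_2-z_1)(z_4-z_3)$ are non-zero. This linear function of $\tau_1$ is identically zero only if $\tau_2,\tau_3,\tau_4$ are all parallel, which is a condition of codimension two. So the configurations with a given sign of $\Theta$ form a bundle of open half-planes over a connected base. This connected space is covered by the closures of the finitely many regions on which the label is constant. Hence any two labels with the same order type and sign are joined by a chain of adjacent labels.

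By (M2), only the number of quadruples of each order type and sign now matters. By (M3), only the signed count for each order type matters, and (M4) changes any of these counts by one, except that of $2413$.
\end{proof}

To realize the moves we work with knots whose jets are prescribed at finitely many points. Let $P$ consist of a finite set $T\subset(0,1)$ and the infinite jets of some long knot at the points of $T$. A long knot \emph{fits} $P$ if it has these jets. It is \emph{$P$-generic} if, in addition, the points of $S_4(f)\setminus T^4$ are finitely many transverse quadrisecants, with all six determinants non-zero, which form a $T$-diagram. We denote that diagram by $X_P(f)$.

\begin{definition}
We call $P$ a \emph{scaffold} if the following hold.
\begin{itemize}
\item[(S1)] For every $f$ fitting $P$, the points of $S_4(f)\cap T^4$ are isolated in $S_4(f)$.
\item[(S2)] The integer $c_2(f)-c(X_P(f))$ is the same for all $P$-generic $f$.
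\end{itemize}
\end{definition}

For $T=\emptyset$, a $P$-generic knot has generic perturbations with the same diagram. So the empty set is a scaffold, by Corollary~\ref{C:conway}.

\begin{lemma}\label{L:values}
If $P$ is a scaffold, then $c(X_P(f))$ takes every integer value as $f$ ranges over the $P$-generic knots.
\end{lemma}

\begin{proof}
The invariant $c_2$ takes every integer value on connected sums of trefoils and figure-eight knots. By (S2) it suffices to find a $P$-generic knot of each type.

Any knot can be isotoped to contain finitely many prescribed short arcs, so each type has a representative $f$ fitting $P$. Let $\phi$ be a smooth function which vanishes exactly on $T$, and to infinite order there. Perturb $f$ by $\phi\, g$, where $g$ is a small polynomial map of large fixed degree. At any bounded number of parameters outside $T$, the jets of bounded order depend submersively on $g$.

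For almost all $g$ we therefore have the following. Outside $T$ the knot misses the finitely many lines which join two points of $f(T)$ or are tangent at one. No point of $S_4$ has exactly one coordinate in $T$, since this imposes four equations on at most three parameters. The points of $S_4$ with no coordinate in $T$ are interior, transverse and pairwise disjoint, with non-zero determinants, by the counts in Lemma~\ref{L:generic}. Together with (S1) this shows that all points of the compact set $S_4$ are isolated, so that it is finite.
\end{proof}

Write a move as $X\cup Y_-\to X\cup Y_+$, where $Y_\pm$ are the quadruples involved. Let $T'$ consist of $T$ and the places where the move happens. For (M1) and (M2) these are the points of the quadruples involved, with the two neighboring points of (M1) merged. For (M3) they are four new points, and for (M4) three. The points of $Y_\pm$ are regarded as lying arbitrarily close to $T'$. Then $X$ is a $T'$-diagram, and $X'\cup Y_\pm$ is a well-defined $T$-diagram for every $T'$-diagram $X'$.

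\begin{lemma}\label{L:realize}
Given a scaffold $P$ and a move, there is a scaffold $P'$ on $T'$ extending $P$ with the following property. Every $P'$-generic knot $f$ has arbitrarily small $P$-generic perturbations $f_\pm$ such that
$$X_P(f_\pm)=X_{P'}(f)\cup Y_\pm .$$
\end{lemma}

\begin{proof}
For each move we give the new jets, all with non-zero curvature, and a perturbation. Below, $\mu$ is a small real number.

(M1) Let $t_*$ be the merged point. If it does not belong to $T$, first place a transverse quadrisecant with the label and parameters of the stationary quadruple. Now take a line through $f(t_*)$, not tangent there, and place three arcs across it to form a transverse quadrisecant with the label of the moving quadruple. This is possible because labels are unchanged when the $\tau_i$ are rescaled by positive numbers or rotated together. Translating these three arcs by $f(t_*+\mu)-f(t_*)$ moves the parameter $t_*$ of this quadrisecant to $t_*+\mu$. The two signs of $\mu$ give $Y_\pm$.

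(M2) Take a transverse quadrisecant which is a limit of configurations with each of the two labels. Perturb its tangent vectors, keeping its points fixed.

(M3) Choose heights $z_i$ in the required order. The surface $y=xz$ is ruled by the lines $\ell_\zeta=\{x=\zeta,\ y=\zeta z\}$. For $i=1,2,3$ take the arcs $\zeta\mapsto(\zeta,z_i\zeta+\zeta^3,z_i+\zeta^2)$ on this surface, and as the fourth take $\zeta\mapsto(\zeta,z_4\zeta+\zeta^2,z_4)$. Here $\tau_i=(1,z_i)$, so all $[ij]$ are non-zero and $dh_1,dh_2,dh_3$ are independent. For any $f$ with these jets, the lines near the axis which meet the first three arcs form a smooth curve, agreeing with $\ell_\zeta$ to infinite order. Translate the fourth arc by $(0,-\mu,0)$. It meets the line with parameter $\zeta$ when $\mu=\zeta^2+O(\zeta^3)$. For $\mu<0$ there is no solution. For $\mu>0$ there are two, at which the derivatives of $h_4$ along the curve have opposite signs. By Lemma~\ref{L:sign} they are transverse quadrisecants of opposite signs.

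(M4) In every order type other than $2413$, some pair $i,i+1$ is adjacent on the line. For this pair take the arc $z\mapsto(z^2,z^3,z)$, which is tangent to the $z$-axis. For the other two indices $a,b$ take arcs crossing the axis at non-zero heights $z_a,z_b$. Choose the heights and the direction of the first arc to match the order type. For any $f$ with these jets, the secant through the points of the first arc at heights $m\pm\sqrt d$ depends smoothly on $(m,d)$, by Whitney's theorem on even functions \cite{Wh}. To first order it is
$$x=2mz+d,\qquad y=d\cdot z .$$
For generic $\tau_a,\tau_b$, the conditions that it meet the other two arcs have independent differentials in $(m,d)$. Translate those arcs by $\mu(1,z_a,0)$ and $\mu(1,z_b,0)$. The unique nearby solution, allowing $d<0$, has $m=O(\mu^2)$ and $d=\mu+O(\mu^2)$. So there is no quadrisecant for $\mu<0$, and one transverse quadrisecant for $\mu>0$. Its determinant for the pair $i,i+1$ is non-zero because the first arc has non-zero torsion. The other five are non-zero for generic $\tau_a,\tau_b$, because the horizontal tangents at the two close points are $(\pm2\sqrt\mu,0)+O(\mu)$. The label is read from leading terms in $\sqrt\mu$, so it depends only on the jets.

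Place each model generically, by a rigid motion or, in (M1), by the choice of the line through $f(t_*)$. Then its line contains no previously placed point other than $f(t_*)$. Moreover its new points avoid the finitely many lines having at least two incidences, counted with multiplicity, with the previously placed jets. Any line other than the model line has at most two incidences with the new jets. So $S_4\cap(T')^4$ consists of $S_4\cap T^4$ and the one or two model points. These are isolated by the case $\mu=0$ of the analysis above, which proves (S1) for $P'$.

Let $f$ be $P'$-generic, so that $S_4(f)$ is finite. Carry out the perturbation using a cutoff function supported near $T'\setminus T$, away from $T$ and from the points of $X_{P'}(f)$. By compactness, $S_4(f_\pm)$ lies in a small neighborhood of $S_4(f)$. Nothing changes near the points of $S_4(f)\cap T^4$ or of $X_{P'}(f)$, and near the model points we obtain $Y_\pm$. This proves the displayed formula. Finally, (S2) for $P'$ follows from (S2) for $P$, applied to $f_+$.
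\end{proof}

\begin{proposition}\label{P:induction}
Let $P$ be a scaffold on $T$, and let $F$ be a function of degree at most $k$ on $T$-diagrams. Suppose that, for $P$-generic $f$, the value $F(X_P(f))$ depends only on the knot type of $f$. Then, for all $T$-diagrams $X$, the value $F(X)$ depends only on $c(X)$.
\end{proposition}

\begin{proof}
We use induction on $k$, for all scaffolds at once. If $k=0$, then $F$ is constant. Otherwise take a move, let $P'$ be given by Lemma~\ref{L:realize}, and define a function on $T'$-diagrams by
$$F'(X)=F(X\cup Y_+)-F(X\cup Y_-).$$
The subsets containing no quadruple of $Y_\pm$ cancel, so $F'$ has degree at most $k-1$. For $P'$-generic $f$ the knots $f_+$ and $f_-$ are isotopic, and hence $F'(X_{P'}(f))=0$. By induction $F'$ depends only on $c$, and by Lemma~\ref{L:values} it vanishes identically. Thus $F$ is invariant under every move, and Lemma~\ref{L:moves} applies.
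\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:alone}]
Suppose $v(f)=F(X(f))$. Proposition~\ref{P:induction} for the empty scaffold gives $F=\psi\circ c$ for some $\psi\colon\Z\to A$. Add to any diagram $k+1$ positive quadruples of order type $2413$, and take the alternating sum of $F$ over all subsets of the added quadruples. The sum is zero because $F$ has degree at most $k$. So the $(k+1)$st difference of $\psi$ vanishes, and $\psi(c)=\sum_{j\le k}\binom cj a_j$.

Conversely, Corollary~\ref{C:conway} gives the identity of power series
$$(1+x)^{c_2(f)}=\sum_Z\ \prod_{q\in Z}\bigl((1+x)^{\epsilon_q}-1\bigr),$$
where $Z$ runs over the sets of quadrisecants of order type $2413$. Only sets with $|Z|\le j$ contribute to the coefficient $\binom{c_2}{j}$ of $x^j$.
\end{proof}

\subsection{Closed knots}

Call a closed knot \emph{generic} if it satisfies (G1) and (G2) with the conditions at the ends omitted. As in \cite{BCSS}, we open it at a point of the boundary of its convex hull.

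Choose a linear function $\lambda$ with a unique and non-degenerate maximum on the knot, and delete the short arc above a level just below the maximum. The remaining arc $f$ is a long knot of the same type: in Definition~\ref{D:long} take $\lambda\pm\mu\langle f(0)-f(1),\cdot\,\rangle$ with $\mu>0$ small. This remains true when the two cut points are moved slightly. For almost all choices they are regular values of the coordinate functions on the curve of trisecants, they do not lie on a common trisecant, and they avoid the finitely many other parameters excluded by (G1) and (G2). Then $f$ is generic.

So Theorems~\ref{T:identity} and \ref{T:fans} compute the invariants of a generic closed knot from its own quadrisecants and trisecants, with the points numbered from the cut. Whether a quadrisecant is alternating does not depend on where the numbering starts.

\subsection{A bound by the unknotting number}

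Theorem~\ref{T:identity} also applies to invariants which are not of finite type. Let $\un(K)$ be the unknotting number.

\begin{theorem}
A generic long knot of type $K$ has at least $\un(K)$ forward quadrisecants. A generic closed knot of type $K$ has at least $\un(K)$ alternating quadrisecants.
\end{theorem}

\begin{proof}
By the previous subsection it suffices to treat long knots. Let $\Phi$ be the invariant with values in the free abelian group on $b_1,b_2,\dots$ given by $\Phi(K)=b_1+\dots+b_{\un(K)}$. Theorem~\ref{T:identity} gives
\begin{equation}\label{E:unknot}
b_1+\dots+b_{\un(K)}=\sum_{q\in Q(f)}\epsilon_q\,\Phi([K_q]).
\end{equation}
The four resolutions of $K_q$ form a square, and along each side the unknotting number changes by at most one. If its four values lie in $\{j-1,j\}$ for some $j\geq1$, then $\Phi([K_q])$ is a multiple of $b_j$. Otherwise the values are $j-1,j,j+1,j$ in cyclic order, and $\Phi([K_q])=\pm(b_{j+1}-b_j)$.

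Form a graph on the vertices $0,1,2,\dots$ with one edge for each $q$, joining $0$ to $j$ in the first case and $j$ to $j+1$ in the second. Suppose a component $C$ does not contain $0$. In each term on the right of \eqref{E:unknot}, the coefficients of the $b_j$ with $j\in C$ add up to zero. The same must hold on the left, so $C$ contains none of $1,\dots,\un(K)$. The component of $0$ therefore has at least $\un(K)+1$ vertices, and hence at least $\un(K)$ edges.
\end{proof}

For $c_2$ the quadrisecants of order type $2431$ have weight zero, but they enter our formulas from order three on. We do not know whether every finite-type invariant has a collinearity formula in which only quadrisecants of order type $2413$ appear.

\end{document}
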